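\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DiGraph}{\mathbf{DiGraph}}
\newcommand{\x}{\mathbf{x}}

\title[Weighted neighbourhoods and excision]{Weighted neighbourhoods and excision in the magnitude-path spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Roff proved an excision theorem for the magnitude-path spectral sequence of a directed graph, and used it to construct a cofibration category whose weak equivalences are detected by bigraded path homology. We give a short proof of both results. Adding to the length of a tuple its initial distance from a subgraph produces a neighbourhood of that subgraph in each stage of the length filtration. The triangle inequality shows that the usual prism operator deforms this neighbourhood onto the subgraph, and what lies outside it is unchanged by pushout. The cofibration category follows with no K\"unneth theorem, and over any commutative ring.
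\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Path homology~\cite{GLMY} and magnitude homology~\cite{HW} were introduced for unrelated purposes, but Asao~\cite{Asao-path} showed that they belong to a single spectral sequence. Di \emph{et al}~\cite{DIMZ} named it the \emph{magnitude-path spectral sequence}, or \emph{MPSS}. Hepworth and Roff~\cite{HR} established the formal properties of its pages, paying particular attention to the second, which they call \emph{bigraded path homology}. The central and hardest step in their work is an excision theorem, on which both their Mayer--Vietoris sequences and their homotopy theory of graphs depend.

Our aim is to give a simple proof of that theorem and of these consequences. The cofibrations below are exactly those of~\cite{HR}, the graphs may be infinite, and the ground ring is any commutative ring.
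\begin{itemize}
\item[(A)] For a cofibration $A\hookrightarrow X$ and any map $A\to Y$, the induced map $E^r(X,A)\to E^r(X\cup_AY,Y)$ is an isomorphism for all $r\geq1$ (Theorem~\ref{excision}).
\item[(B)] Such a pushout has Mayer--Vietoris sequences in magnitude homology and bigraded path homology (Theorem~\ref{MV}).
\item[(C)] These cofibrations, with the maps inducing isomorphisms on bigraded path homology, make the category of directed graphs into a cofibration category (Theorem~\ref{cofcat}).
\end{itemize}
These are Theorems 6.5, 6.6, 6.8 and 7.2 of~\cite{HR}, the last of which is stated there only for principal ideal domains. The K\"unneth theorems and the computations for cycles in~\cite{HR} are separate results, which we neither reprove nor use. Our proofs assume only elementary homological algebra.

The proof of (A) in~\cite{HR} adapts a method of Hepworth and Willerton~\cite[Section~9]{HW}, also used by Bottinelli and Kaiser~\cite{BK}. It passes to a quotient of the magnitude chains, puts a second filtration on it, decomposes the layers into shifted auxiliary complexes, and computes the homology of those by a case-by-case contraction. The cases arise because the magnitude differential must test whether each face preserves length.

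We work instead with all tuples of length at most $\ell$, where no such test occurs. Among them we single out those satisfying
\[
 d(A,x_0)+d(x_0,x_1)+\cdots+d(x_{k-1},x_k)\leq\ell .
\]
These form a neighbourhood of $A$. One inequality shows that it deforms onto $A$, and the remaining tuples avoid $A$ altogether, so a pushout does not affect them. That is the entire proof of (A). The same prism operator that provides the deformation also replaces the K\"unneth theorem in the proof of (C).

Thickening a subspace and then excising is the classical argument for good pairs~\cite[Proposition~2.22]{Hatcher}. Thomason~\cite{Thomason} applied it to nerves of Dwyer maps, and Dwyer maps underlie the excision theorem for reachability homology~\cite{HR-reach}, in which lengths play no part. The cofibrations are due to Carranza \emph{et al}~\cite{CDKOSW}, building on Leinster's notion of projection~\cite{Leinster}. Prism-shaped sums involving the projection already appear in their proof of excision for ordinary path homology, and our verification of the axioms in (C) follows the outline of~\cite{CDKOSW,HR}. More recently, Livernet, Roff and Whitehouse~\cite{LRW} have obtained excision theorems and Brown category structures for the pages of the MPSS. They too use deformation retracts, but their retractions are maps of metric spaces, and they arrive at a different class of cofibrations. For the cofibrations considered here the projection can increase distances (Example~\ref{hexagon}). The contribution of this paper is the weight displayed above, which compensates for that increase.

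\section{The magnitude-path spectral sequence}

This section fixes notation and recalls the prism operator.

\subsection{Directed graphs and their chains}

A \emph{graph} will mean a directed graph without parallel edges. A \emph{map} of graphs is a function on vertices that takes each edge to an edge or collapses it to a vertex; loops are therefore immaterial, and we ignore them. The resulting category is $\DiGraph$. Paths are always directed, and $d(x,y)\in\mathbb N\cup\{\infty\}$ is the least number of edges in a path from $x$ to $y$. Maps of graphs do not increase $d$.

Fix a commutative ring $R$. A tuple $\x=(x_0,\ldots,x_k)$ is \emph{degenerate} if two adjacent entries are equal. For a set $V$, let $K(V)$ be the free $R$-module on tuples in $V$, modulo the degenerate ones, with differential
\[
 \partial(x_0,\ldots,x_k)=\sum_{i=0}^k(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_k)\qquad(k\geq1).
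\]
The \emph{length} of a tuple of vertices of a graph $X$ is $L(\x)=\sum_{i<k}d(x_i,x_{i+1})$. Deleting an entry does not increase length. The tuples of finite length thus span a subcomplex $\RC(X)$ of $K(V(X))$, the \emph{reachability complex}, which is filtered by the spans $F_\ell\RC(X)$ of the tuples of length at most $\ell$.

\subsection{The pages}

The MPSS $E^r(X)$ is the spectral sequence of this filtered complex~\cite[Section~5.4]{Weibel}. Explicitly, put $Z^r_\ell=\{c\in F_\ell:\partial c\in F_{\ell-r}\}$. For $r\geq1$, the module $E^r_{\ell,k-\ell}$ is the degree $k$ part of
\begin{equation}\label{pages}
 Z^r_\ell\big/\bigl(Z^{r-1}_{\ell-1}+\partial Z^{r-1}_{\ell+r-1}\bigr),
\end{equation}
and $E^{r+1}$ is the homology of $(E^r,d^r)$. The \emph{magnitude chains}, \emph{magnitude homology} and \emph{bigraded path homology} are
\[
 \MC_{\ast,\ell}=F_\ell/F_{\ell-1},\qquad
 \MH_{k,\ell}=H_k(\MC_{\ast,\ell})=E^1_{\ell,k-\ell},\qquad
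 \PH_{k,\ell}=E^2_{\ell,k-\ell}.
\]
So $\PH$ is the homology of $d^1\colon\MH_{k,\ell}\to\MH_{k-1,\ell-1}$. The groups $\PH_{k,k}$ are ordinary path homology~\cite{Asao-path}.

\subsection{The prism operator}

Any two functions $u,v\colon V\to W$ induce chain maps $u_\ast,v_\ast\colon K(V)\to K(W)$. Their \emph{prism operator} is
\[
 h(x_0,\ldots,x_k)=\sum_{i=0}^k(-1)^i(ux_0,\ldots,ux_i,vx_i,\ldots,vx_k).
\]
If $\x$ is degenerate then so is every summand, so $h$ is well defined. It satisfies the standard identity
\begin{equation}\label{prism}
 \partial h+h\partial=v_\ast-u_\ast .
\end{equation}
Indeed, the terms of $\partial h\x$ that delete $ux_i$ or $vx_i$ from the $i$th summand telescope to $v_\ast\x-u_\ast\x$, and the other terms are those of $-h\partial\x$.

\section{Bigraded path homology}

We need two known properties of $\PH$, and include their proofs. The first is due to Asao~\cite{Asao-path}.

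\begin{proposition}[Homotopy invariance]\label{invariance}
If maps of graphs $u,v\colon X\to Y$ satisfy $d(ux,vx)\leq1$ for all $x$, then they induce the same map on $\PH$.
\end{proposition}

\begin{proof}
The prism operator raises length by at most $1$. Let $z\in Z^2_\ell$. Then $h\partial z$ lies in $F_{\ell-1}$ and has boundary $(v_\ast-u_\ast)\partial z\in F_{\ell-2}$, while $hz$ lies in $F_{\ell+1}$ and has boundary $(v_\ast-u_\ast)z-h\partial z\in F_\ell$. Hence $(v_\ast-u_\ast)z=h\partial z+\partial hz$ belongs to $Z^1_{\ell-1}+\partial Z^1_{\ell+1}$.
\end{proof}

Call an induced subgraph $A\subseteq X$ \emph{in-closed} if no edge runs from $X\setminus A$ to $A$. Then a path that ends in $A$ lies in $A$, and a path that starts in $X\setminus A$ lies in $X\setminus A$. The same holds for tuples of finite length. In particular, distances in $A$ and in the induced subgraph $X\setminus A$ agree with those in $X$. The relative complex $\RC(X,A)=\RC(X)/\RC(A)$ has the quotient filtration
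\[
 F_\ell\RC(X,A)=F_\ell\RC(X)/F_\ell\RC(A),
\]
from which $E^r(X,A)$, $\MC(X,A)$, $\MH(X,A)$ and $\PH(X,A)$ are defined as before. The second property comes from~\cite[Section~3]{HR}.

\begin{proposition}[Exact sequences of a pair]\label{pair}
If $A\subseteq X$ is in-closed, then
\[
 0\to\MH(A)\to\MH(X)\to\MH(X,A)\to0
\]
is a split exact sequence of bigraded modules, and there is a long exact sequence
\[
 \cdots\to\PH_{k,\ell}(A)\to\PH_{k,\ell}(X)\to\PH_{k,\ell}(X,A)\to\PH_{k-1,\ell-1}(A)\to\cdots.
\]
\end{proposition}

\begin{proof}
Deleting the last entry of a nondegenerate tuple shortens it, so the differential of $\MC(X)$ preserves last entries. Thus $\MC(X)$ is the direct sum of two subcomplexes, spanned by the tuples ending in $A$ and by those ending outside $A$. The first is $\MC(A)$ and the second maps isomorphically to $\MC(X,A)$. This gives the short exact sequence. Its two maps are induced by filtered chain maps, so they commute with $d^1$, and taking homology gives the long exact sequence.
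\end{proof}

\section{Excision and Mayer--Vietoris theorems}

We first recall cofibrations and describe their pushouts. We then state the two theorems and deduce the second from the first. Excision itself is proved in Section~\ref{proof}.

\subsection{Cofibrations}

For a subgraph $A\subseteq X$ and a vertex $x$ of $X$, write
\[
 \delta(x)=\min_{a\in A}d(a,x)\in\mathbb N\cup\{\infty\},
\]
where the minimum of the empty set is $\infty$. The following is~\cite[Definition~6.2]{HR}, which is the definition of~\cite{CDKOSW} with edges reversed.

\begin{definition}\label{cofibration}
A \emph{cofibration} is, up to isomorphism, the inclusion of an in-closed subgraph $A\subseteq X$ such that every vertex $x$ with $\delta(x)<\infty$ has a \emph{projection} $\pi x\in A$, meaning that
\begin{equation}\label{gate}
 d(a,x)=d(a,\pi x)+d(\pi x,x)\qquad\text{for all }a\in A.
\end{equation}
\end{definition}

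Minimizing over $a$ shows that $d(\pi x,x)=\delta(x)$. In particular $\pi$ fixes $A$.

Let $i\colon A\hookrightarrow X$ be a cofibration, put $B=X\setminus A$, and let $f\colon A\to Y$ be any map of graphs. Form a graph $P$ from the disjoint union of $Y$ and $B$ by adding an edge $fa\to b$ for each edge $a\to b$ of $X$ with $a\in A$ and $b\in B$. Let $g\colon X\to P$ be $f$ on $A$ and the identity on $B$. A map out of $P$ is the same as a pair of maps out of $X$ and $Y$ that agree on $A$, so we have a pushout square
\begin{equation}\label{pushout}
\begin{tikzcd}
 A\arrow[r,"f"]\arrow[d,hook,"i"'] & Y\arrow[d,hook,"j"]\\
 X\arrow[r,"g"'] & P=X\cup_AY.
\end{tikzcd}
\end{equation}

\begin{lemma}\label{pushout-lemma}
The map $j$ is a cofibration. Its complement is $B$, and each $b\in B$ has the same distance from $Y$ in $P$ as from $A$ in $X$.
\end{lemma}

\begin{proof}
By construction $Y$ is in-closed with complement $B$. A path from $y\in Y$ to $b\in B$ is a path in $Y$ to some $fa$, followed by the image of a path in $X$ from $a$ to $b$. Therefore
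\[
 d_P(y,b)=\min_{a\in A}\bigl(d_Y(y,fa)+d_X(a,b)\bigr).
\]
If $\delta(b)=\infty$, this is infinite for every $y$. Otherwise $d_X(a,b)\geq d_Y(fa,f\pi b)+\delta(b)$ by~\eqref{gate}, so the minimum is attained at $a=\pi b$, and
\[
 d_P(y,b)=d_Y(y,f\pi b)+\delta(b).
\]
Hence $f\pi b$ is a projection of $b$ to $Y$, at distance $\delta(b)$ from $b$. Each vertex of $Y$ is its own projection.
\end{proof}

\subsection{The theorems}

\begin{theorem}[Excision]\label{excision}
In the pushout~\eqref{pushout}, the map
\[
 g_\ast\colon F_\ell\RC(X,A)\to F_\ell\RC(P,Y)
\]
is a quasi-isomorphism for every $\ell$, and $g_\ast\colon E^r(X,A)\to E^r(P,Y)$ is an isomorphism for every $r\geq1$.
\end{theorem}

\begin{theorem}[Mayer--Vietoris]\label{MV}
The pushout~\eqref{pushout} gives a split exact sequence
\[
 0\to\MH(A)\xrightarrow{(i_\ast,-f_\ast)}\MH(X)\oplus\MH(Y)\xrightarrow{g_\ast+j_\ast}\MH(P)\to0
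\]
and a long exact sequence
\[
 \cdots\to\PH_{k,\ell}(A)\to\PH_{k,\ell}(X)\oplus\PH_{k,\ell}(Y)\to\PH_{k,\ell}(P)\to\PH_{k-1,\ell-1}(A)\to\cdots.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{MV}, given Theorem~\ref{excision}]
By Proposition~\ref{pair}, the maps $i_\ast$ and $j_\ast$ on $\MH$ are split injections with cokernels $\MH(X,A)$ and $\MH(P,Y)$. By excision, $g_\ast$ identifies these cokernels. So $\MH$ takes~\eqref{pushout} to a pushout of modules, which gives the first sequence, and a retraction of $i_\ast$ splits it. Its two maps commute with $d^1$, and the second sequence is the resulting long exact sequence in homology.
\end{proof}

\subsection{Proof of excision}\label{proof}

Let $A\hookrightarrow X$ be a cofibration. Define the \emph{weight} of a tuple of vertices of $X$ by
\[
 w(\x)=\delta(x_0)+L(\x),
\]
and let $U_\ell(X,A)$ be the span of the tuples of weight at most $\ell$. Deleting an entry does not increase weight; for the first entry this is the inequality $\delta(x_1)\leq\delta(x_0)+d(x_0,x_1)$. We therefore have subcomplexes
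\[
 F_\ell\RC(A)\subseteq U_\ell(X,A)\subseteq F_\ell\RC(X).
\]

\begin{lemma}\label{key}
The complex $U_\ell(X,A)/F_\ell\RC(A)$ is contractible.
\end{lemma}

\begin{proof}
Suppose $w(\x)\leq\ell$. Then each $\delta(x_n)$ is finite, so each $\pi x_n$ is defined. Equation~\eqref{gate} and the triangle inequality give
\[
 d(\pi x_n,\pi x_{n+1})+\delta(x_{n+1})=d(\pi x_n,x_{n+1})\leq\delta(x_n)+d(x_n,x_{n+1}).
\]
Sum this over $n<i$, cancel $\delta(x_1),\ldots,\delta(x_{i-1})$, and add $L(x_i,\ldots,x_k)$ to both sides. The result is
\begin{equation}\label{inequality}
 L(\pi x_0,\ldots,\pi x_i,x_i,\ldots,x_k)\leq w(\x)\qquad(0\leq i\leq k).
\end{equation}
The tuple on the left starts in $A$, so its weight equals its length. Thus the prism operator $h$ of $u=\pi$ and $v=\Id$ carries $U_\ell(X,A)$ into itself. The case $i=k$ shows that $\pi_\ast$ carries $U_\ell(X,A)$ into $F_\ell\RC(A)$. Finally, $h$ vanishes on $\RC(A)$, because there every summand is degenerate. So $h$ descends to the quotient, where~\eqref{prism} reads $\partial h+h\partial=\Id$.
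\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
By Lemma~\ref{pushout-lemma}, the map $j$ is a cofibration and $g$ does not increase weight. We obtain a commutative square
\[
\begin{tikzcd}
 F_\ell\RC(X,A)\arrow[r,two heads]\arrow[d,"g_\ast"'] & F_\ell\RC(X)/U_\ell(X,A)\arrow[d,"g_\ast"]\\
 F_\ell\RC(P,Y)\arrow[r,two heads] & F_\ell\RC(P)/U_\ell(P,Y)
\end{tikzcd}
\]
whose horizontal maps are quasi-isomorphisms by Lemma~\ref{key}. The upper right complex has as basis the nondegenerate tuples with
\[
 L(\x)\leq\ell<\delta(x_0)+L(\x).
\]
Such a tuple has $\delta(x_0)>0$, so it starts in $B$ and hence lies in $B$. The basis is therefore determined by the graph $B$ and the function $\delta|_B$. By Lemma~\ref{pushout-lemma} these are the same for $(P,Y)$ as for $(X,A)$. Since $g$ is the identity on $B$, the right vertical map is an isomorphism, and so the left one is a quasi-isomorphism.

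The five lemma now shows that $g_\ast$ is a quasi-isomorphism on each $F_\ell/F_{\ell-1}$. It is thus an isomorphism on $E^1$, and hence on every later page.
\end{proof}

\begin{example}[The role of the weight]\label{hexagon}
Let $X$ consist of the two paths $a_0\to a_1\to a_2\to b_3$ and $a_0\to b_1\to b_2\to b_3$, and let $A$ be $a_0\to a_1\to a_2$. This is a cofibration with $\pi b_1=\pi b_2=a_0$ and $\pi b_3=a_2$. The projection stretches the edge $(b_2,b_3)$ to a pair at distance $2$. Although every vertex is reachable from $A$, the complex $F_1\RC(X)$ does not deform onto $F_1\RC(A)$: they are the chains of a circle and an interval. But $(b_2,b_3)$ has weight $3$, which is exactly the length of its prism terms $(a_0,b_2,b_3)$ and $(a_0,a_2,b_3)$.
\end{example}

\begin{remark}
The argument also works before passing to chains. Let $\mathcal N_\ell(X)$ be the simplicial set of tuples of length at most $\ell$, and $\mathcal U_\ell(X,A)$ that of tuples of weight at most $\ell$. By~\eqref{inequality}, the tuples $(\pi x_0,\ldots,\pi x_{i-1},x_i,\ldots,x_k)$, for $0\leq i\leq k+1$, define a simplicial deformation retraction of $\mathcal U_\ell(X,A)$ onto $\mathcal N_\ell(A)$. As $g$ is bijective on the simplices outside these neighbourhoods, $\mathcal N_\ell(P)$ is the pushout of $\mathcal N_\ell(X)\supseteq\mathcal U_\ell(X,A)\to\mathcal U_\ell(P,Y)$. Hence each $\mathcal N_\ell$ takes~\eqref{pushout} to a homotopy pushout. Kishimoto and Tong~\cite{KT} have proved van Kampen theorems for the fundamental groupoids of these spaces.
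\end{remark}

\section{A cofibration category of directed graphs}

We use the same axioms as~\cite{CDKOSW,HR}.

\begin{definition}
A \emph{cofibration category} is a category with classes of \emph{cofibrations} and \emph{weak equivalences} subject to the following conditions. A map in both classes is an \emph{acyclic cofibration}.
\begin{itemize}
\item[(C1)] Both classes contain the identities and are closed under composition.
\item[(C2)] If $vu$ and $tv$ are weak equivalences, then so are $u$, $v$, $t$ and $tvu$.
\item[(C3)] There is an initial object, and every map out of it is a cofibration.
\item[(C4)] Pushouts of cofibrations exist, and cofibrations and acyclic cofibrations are stable under pushout.
\item[(C5)] Each codiagonal $X\sqcup X\to X$ is a cofibration followed by a weak equivalence.
\item[(C6)] Small coproducts exist.
\item[(C7)] Cofibrations and acyclic cofibrations are closed under transfinite composition.
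\end{itemize}
\end{definition}

\begin{theorem}\label{cofcat}
Over any commutative ring $R$, the cofibrations of Definition~\ref{cofibration} and the maps inducing isomorphisms on $\PH_{\ast,\ast}$ make $\DiGraph$ a cofibration category.
\end{theorem}

\begin{proof}
Axiom (C2), and (C1) for weak equivalences, hold because $\PH$ is a functor. Identities and maps out of the empty graph are cofibrations, and coproducts are disjoint unions. This gives (C3) and (C6).

To finish (C1), take cofibrations $A\subseteq X\subseteq Z$, with projections $\pi$ to $A$ and $\rho$ to $X$. Clearly $A$ is in-closed in $Z$. Suppose $z$ is reachable from $A$. Then $d(a,z)=d(a,\rho z)+d(\rho z,z)$ for all $a\in A$, so $\rho z$ is also reachable from $A$, and
\[
 d(a,z)=d(a,\pi\rho z)+d(\pi\rho z,\rho z)+d(\rho z,z).
\]
Taking $a=\pi\rho z$ shows that the last two terms sum to $d(\pi\rho z,z)$. So $\pi\rho z$ is a projection of $z$ to $A$.

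For (C4), consider~\eqref{pushout}. The map $j$ is a cofibration by Lemma~\ref{pushout-lemma}. By Proposition~\ref{pair}, $i$ is acyclic if and only if $\PH(X,A)=0$, and $j$ is acyclic if and only if $\PH(P,Y)=0$. These conditions are equivalent by Theorem~\ref{excision}.

For (C5), we use the cylinder of~\cite{CDKOSW,HR}. Let $J$ be the graph
\[
 -2\longrightarrow-1\longleftarrow0\longrightarrow1\longleftarrow2,
\]
and let $J\square X$ be the graph on $V(J)\times V(X)$ whose edges move one coordinate along an edge and fix the other. Distances in $J\square X$ are sums of distances in the factors. The codiagonal factors as
\[
 X\sqcup X=\{-2,2\}\times X\hookrightarrow J\square X\xrightarrow{\ p\ }X,\qquad p(t,x)=x.
\]
The first map is a cofibration: its image is in-closed, the vertices $(0,x)$ are not reachable from it, and $(\pm1,x)$ has projection $(\pm2,x)$. The map $p$ has a section $s(x)=(0,x)$. Let $c\colon J\square X\to J\square X$ send $(\pm2,x)$ to $(\pm1,x)$ and fix all other vertices. This is a map of graphs, and $d(y,cy)\leq1$ and $d(spy,cy)\leq1$ for every vertex $y$. Proposition~\ref{invariance} gives $\PH(sp)=\PH(c)=\Id$, so $p$ is a weak equivalence.

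For (C7), take a transfinite sequence $(X_\alpha)$ of cofibrations, continuous at limit ordinals. We show by induction on $\beta$ that $X_\alpha\to X_\beta$ is a cofibration for all $\alpha<\beta$, and is acyclic if the given cofibrations are. Successor steps follow from (C1). At a limit $\beta$, the graph $X_\beta$ is the union of the $X_\gamma$ with $\gamma<\beta$. Every edge lies at some earlier stage, so each $X_\gamma$ is an in-closed subgraph of $X_\beta$, and has the same distances. A vertex reachable from $X_\alpha$ lies in some $X_\gamma$ with $\alpha\leq\gamma<\beta$, and its projection to $X_\alpha$ there serves also in $X_\beta$. So $X_\alpha\to X_\beta$ is a cofibration. Moreover, $\MC(X_\beta)$ is the union of the $\MC(X_\gamma)$. Homology commutes with directed colimits, so $\MH(X_\beta)$ and then $\PH(X_\beta)$ are the colimits of the corresponding groups for the $X_\gamma$. In the acyclic case $\PH(X_\beta)$ is thus the colimit of a chain of isomorphisms, and $X_\alpha\to X_\beta$ is acyclic.
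\end{proof}

\begin{remark}
The long exact sequence of Proposition~\ref{pair} preserves $\ell-k$. The proof therefore applies unchanged if weak equivalences are tested only on the groups $\PH_{k,k}$, and this recovers the main theorem of~\cite{CDKOSW}.
\end{remark}

Hepworth and Roff deduce from their computations for cycles that the two structures differ. We finish with a direct check of this, using two of their bi-directed cycles.

\begin{example}
Assume $R\neq0$. For $m\geq3$, let $C_m$ be the path $a_0\to\cdots\to a_m$ together with an edge $a_0\to a_m$. Let $q\colon C_4\to C_3$ collapse the edge $a_3\to a_4$.

The module $\MC_{k,k}(C_m)$ has as basis the paths with $k$ edges. For $k\geq2$, deleting the second vertex of such a path gives a tuple of length $k$ that occurs in the boundary of no other such path. So $\MH_{k,k}(C_m)=0$ for $k\geq2$, and the ordinary path homology of $C_m$ is the homology of its underlying circle. Hence $q$ induces an isomorphism on ordinary path homology.

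By~\eqref{pages}, $E^3_{1,0}(C_m)$ is generated by the cycle
\[
 z=(a_0,a_1)+\cdots+(a_{m-1},a_m)-(a_0,a_m),
\]
and a multiple of $z$ vanishes there exactly when it bounds in $F_3$. For $m=3$, the cycle $z$ is the boundary of $(a_0,a_1,a_2)+(a_0,a_2,a_3)\in F_3$. For $m=4$ it does not bound in $F_3$, since every nondegenerate triple of finite length having $(a_0,a_4)$ as a face has length $4$. So $q$ is not an isomorphism on $E^3$, and therefore not on $E^2=\PH$.
\end{example}

\end{document}
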